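\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof That Boolean Formulas Strengthen Convex Relaxations of 0/1-Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex relaxation of a set $S \subseteq \{0,1\}^n$ can be tightened by running it through a Boolean formula for $S$, with intersection in place of conjunction and convex hull in place of disjunction. Fiorini, Huynh and Weltge proved that each round raises by one the notch (for monotone formulas, the pitch) up to which all valid inequalities are enforced, and multiplies the size of an extended formulation by at most the size of the formula.

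We give a shorter, self-contained proof. Its main step is a substitution: once every input is enlarged either to a fixed halfspace or to the whole space, the procedure becomes an ordinary Boolean computation.
\end{abstract}

\maketitle

\section{Introduction}

A basic task in integer programming is to turn a convex relaxation $Q$ of a set $S \subseteq \{0,1\}^n$ into a tighter one whose description is not much larger. General hierarchies, such as those of Sherali \& Adams~\cite{SA} and Lov\'asz \& Schrijver~\cite{LS}, do this for every $S$, but may need many rounds to reach very simple inequalities. For $0/1$-covering problems, Bienstock \& Zuckerberg~\cite{BZ04} showed that all valid inequalities of bounded \emph{pitch} can be enforced in polynomial size. Simpler constructions for these problems were given by Mastrolilli~\cite{Mas} and by Bienstock \& Zuckerberg~\cite{BZ18}.

Fiorini, Huynh \& Weltge~\cite{FHW} treated any set $S$ given by a Boolean formula $\phi$. They defined a relaxation $\phi(Q)$ and proved that it gains one unit of pitch over $Q$ when $\phi$ is monotone, and one unit of the related \emph{notch} in general. Their proof\footnote{Our comparisons refer to the arXiv version of~\cite{FHW}, whose Theorems~4 and~5 are our Theorems~\ref{thmPitch} and~\ref{thmNotch}.} is the only one we know for arbitrary formulas. It assumes that a point of $\phi(Q)$ violates the inequality under consideration, and builds a path from the root of $\phi$ to a leaf. Along the path it maintains a false subformula and a violating point, choosing the next node by one rule at conjunctions and by another at disjunctions. The containment $S \subseteq \phi(Q)$ and the size bound are proved by two further inductions, the second of which quotes a refinement of Balas' theorem.

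In this note, we replace the path argument by the observation that two nested convex sets behave like the truth values $0$ and $1$. With the pair $H \subseteq \R^n$, where $H$ is a halfspace, this shows that $\phi(Q)$ is small. With the pair $\emptyset \subseteq \{a\}$, it shows that $\phi(Q)$ contains $S$. No point has to be followed through the formula, and the two kinds of gates are treated alike. For the size bound, we write the extended formulation down directly, so that no result on unions of polytopes has to be quoted.

As an illustration, take $Q = [0,1]^3$ and the majority formula $\phi = (x_1 \wedge x_2) \vee (x_3 \wedge (x_1 \vee x_2))$. The faces of $Q$ given by $x_1 = 1$ and by $x_2 = 1$ lie in the halfspace $H = \{x : x_1 + x_2 \geqslant 1\}$. Enlarging them to $H$, and the face given by $x_3 = 1$ to $\R^3$, we get
\[
    \phi(Q) \subseteq (H \wedge H) \vee (\R^3 \wedge (H \vee H)) = H.
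\]
The equality is just the computation $\phi(0,0,1) = 0$, with $H$ written for $0$ and $\R^3$ for $1$.

Sections~\ref{secProcedure} and~\ref{secMeasures} recall the definitions. The whole proof is in Section~\ref{secMain}, and Section~\ref{secApplications} draws some consequences.

We close the introduction with the origins of the ideas. The path argument of~\cite{FHW} comes from Karchmer--Wigderson games~\cite{KW}, which were linked to extended formulations by Hrube\v{s}~\cite{Hru} and by G\"o\"os, Jain \& Watson~\cite{GJW}. It implicitly proves Proposition~\ref{propSubstitution}(ii) below for halfspaces. We keep from~\cite{FHW} the choice of the infeasible point $a$ and the auxiliary inequalities \eqref{eqPitch} and \eqref{eqNotch}; the first of these also drives the proof in~\cite{BZ18}. The monotonicity behind our substitution is a textbook property of lattice polynomials~\cite{Bir}. Writing a disjunction as a sum of cones goes back to Balas~\cite{Bal} and is also used in~\cite{LS}. That this costs no additional inequality is the refinement quoted in~\cite{FHW} from Weltge~\cite[Prop.~3.1.1]{Wel}. Only the shorter route to the theorems is claimed as new.

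\section{The procedure}
\label{secProcedure}

A \emph{literal} is a variable $x_i$ or its negation $\neg x_i$, which we identify with the affine function $1 - x_i$. A \emph{reduced formula} $\phi$ is a rooted binary tree with literals at the leaves and $\wedge$ or $\vee$ at the inner nodes. Its \emph{size} $|\phi|$ is its number of leaves. It is \emph{monotone} if no leaf is negated, and it \emph{defines} the set $\{a \in \{0,1\}^n : \phi(a) = 1\}$. Pushing negations down to the variables makes any Boolean formula reduced without changing its size.

For convex sets $K, L \subseteq \R^n$, possibly empty, put
\[
    K \wedge L := K \cap L \qquad \text{and} \qquad K \vee L := \conv(K \cup L).
\]
We can then evaluate $\phi$ on any assignment of convex sets to its leaves.

\begin{defn}[\cite{FHW}]
Let $Q \subseteq [0,1]^n$ be convex, and for a literal $\ell$ let $Q_\ell := \{x \in Q : \ell(x) = 1\}$. The set $\phi(Q)$ is the value of $\phi$ when each leaf $\ell$ receives $Q_\ell$.
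\end{defn}

Both operations preserve the convex subsets of $Q$, so $\phi(Q)$ is one of them.

\section{Two measures of strength: Pitch and notch}
\label{secMeasures}

Every linear inequality can be put in the \emph{standard form}
\begin{equation}
    \label{eqStandard}
    \sum_{i=1}^n c_i \ell_i(x) \geqslant \delta, \qquad \text{where } c_i \geqslant 0 \text{ and } \ell_i \in \{x_i, 1 - x_i\}.
\end{equation}
It is \emph{monotone} if $\ell_i = x_i$ for all $i$. For an integer $k \geqslant 0$, it has \emph{notch at most $k$} if
\[
    \sum_{i \in J} c_i \geqslant \delta \quad \text{for all } J \subseteq [n] \text{ with } |J| \geqslant k,
\]
and \emph{pitch at most $k$} if this holds for all such $J$ contained in $\supp(c)$. The pitch was introduced in~\cite{BZ04}, and the notch in~\cite{BFHW,FHW}.

Unlike~\cite{FHW}, we do not exclude $\delta < 0$. This changes nothing, because an inequality with $\delta \leqslant 0$ holds on all of $[0,1]^n$. These trivial inequalities are exactly those of pitch $0$, and also exactly those of notch $0$.

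\section{Main results}
\label{secMain}

Throughout this section, $\phi$ is a reduced formula and $Q \subseteq [0,1]^n$ is convex. We begin with the substitution argument.

\begin{prop}
\label{propSubstitution}
Let $a \in \{0,1\}^n$.
\begin{enumerate}
    \item[(i)] If $\phi(a) = 1$ and $a \in Q$, then $a \in \phi(Q)$.
    \item[(ii)] If $\phi(a) = 0$ and a convex set $H$ contains $Q_\ell$ for every leaf $\ell$ with $\ell(a) = 0$, then $\phi(Q) \subseteq H$.
\end{enumerate}
\end{prop}
\begin{proof}
Convex sets $K_0 \subseteq K_1$ satisfy $K_\alpha \wedge K_\beta = K_{\alpha \wedge \beta}$ and $K_\alpha \vee K_\beta = K_{\alpha \vee \beta}$ for $\alpha, \beta \in \{0,1\}$. So if each leaf $\ell$ receives $K_{\ell(a)}$, the value of $\phi$ is $K_{\phi(a)}$. Moreover, enlarging the inputs can only enlarge the value.

For (i), take $(K_0,K_1) = (\emptyset, \{a\})$. Then $K_{\ell(a)} \subseteq Q_\ell$ at every leaf, so $K_1 \subseteq \phi(Q)$. For (ii), take $(K_0,K_1) = (H, \R^n)$. Then $Q_\ell \subseteq K_{\ell(a)}$ at every leaf, so $\phi(Q) \subseteq K_0$.
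\end{proof}

We turn to the size of $\phi(Q)$. An \emph{extended formulation} of a polytope is a system of linear inequalities and equations in variables $(x,y)$ whose solution set projects onto the polytope in the $x$-space. Its \emph{size} is the number of inequalities.\footnote{The formulations in~\cite{FHW} have the shape $x = Ty + t$, $Ay \geqslant b$. For a non-empty polytope, one gets this shape with the same size by parametrizing the solutions of the equations.}

\begin{prop}
\label{propSize}
If $Q$ is a polytope with an extended formulation of size $\sigma$, then $\phi(Q)$ is a polytope with an extended formulation of size at most $|\phi|\sigma$.
\end{prop}
\begin{proof}
We may assume that $Q$ has two distinct points, since otherwise equations alone describe $\phi(Q)$. For a convex set $K$, let $\widehat K := \{0\} \cup \{(\lambda x, \lambda) : x \in K,\ \lambda > 0\}$. Then
\[
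    \widehat{K \wedge L} = \widehat K \cap \widehat L \qquad \text{and} \qquad \widehat{K \vee L} = \widehat K + \widehat L,
\]
and $\widehat{Q_\ell}$ is the intersection of $\widehat Q$ with the hyperplane $x_i = \lambda$ (if $\ell = x_i$) or $x_i = 0$ (if $\ell = \neg x_i$). Hence $x \in \phi(Q)$ if and only if the nodes of $\phi$ can be given vectors in $\R^{n+1}$ so that the root gets $(x,1)$, each $\wedge$-node equals both of its children, each $\vee$-node is the sum of its children, and each leaf $\ell$ lies in $\widehat{Q_\ell}$. These conditions are linear equations, apart from $|\phi|$ memberships in $\widehat Q$. As $\phi(Q)$ is bounded, it remains only to describe $\widehat Q$ with $\sigma$ inequalities.

Write the formulation of $Q$ as $Ax + By \geqslant b$, with some rows possibly read as equations. We claim that
\[
    \widehat Q = \{(x,\lambda) : Ax + By \geqslant \lambda b \text{ for some } y\}.
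\]
Both sides contain $0$, and by scaling they agree where $\lambda > 0$. Let $(x,y,\lambda)$ be a solution with $\lambda \leqslant 0$, and take any $q \in Q$, say $Aq + Bz \geqslant b$. Then $A(x - \lambda q) + B(y - \lambda z) \geqslant 0$, so $Q$ contains $q + s(x - \lambda q)$ for all $s \geqslant 0$. Since $Q$ is bounded, $x = \lambda q$. This holds for two distinct points $q$, so $(x,\lambda) = 0$.
\end{proof}

Each of the two main theorems of~\cite{FHW} now takes a few lines. The monotone case comes first.

\begin{thm}
\label{thmPitch}
Suppose that $\phi$ is monotone and defines $S \subseteq Q$, and that every monotone inequality of pitch at most $p$ valid for $S$ holds on $Q$. Then every monotone inequality of pitch at most $p+1$ valid for $S$ holds on $\phi(Q)$. If $Q$ is a polytope with an extended formulation of size $\sigma$, then $\phi(Q)$ is a polytope with one of size at most $|\phi|\sigma$.
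\end{thm}
\begin{proof}
The last claim is Proposition~\ref{propSize}. Let $\sum_i c_i x_i \geqslant \delta > 0$ be monotone, valid for $S$, and of pitch at most $p+1$. The $0/1$-point $a$ whose set of zero coordinates is $\supp(c)$ violates it, so $\phi(a) = 0$. By Proposition~\ref{propSubstitution}(ii), it suffices to verify the inequality on $Q_{x_j}$ for each $j \in \supp(c)$. There it coincides with
\begin{equation}
    \label{eqPitch}
    \sum_{i \neq j} c_i x_i \geqslant \delta - c_j,
\end{equation}
which is valid for $S$ because $x_j \leqslant 1$. Any $p$ positive coefficients of \eqref{eqPitch}, together with $c_j$, sum to at least $\delta$. Thus \eqref{eqPitch} has pitch at most $p$ and holds on $Q$.
\end{proof}

For the notch, zero coefficients count, so we give the $j$-th variable a large coefficient instead of deleting it.

\begin{thm}
\label{thmNotch}
Suppose that $\phi$ defines $S \subseteq Q$, and that every inequality of notch at most $\nu$ valid for $S$ holds on $Q$. Then every inequality of notch at most $\nu+1$ valid for $S$ holds on $\phi(Q)$. If $Q$ is a polytope with an extended formulation of size $\sigma$, then $\phi(Q)$ is a polytope with one of size at most $|\phi|\sigma$.
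\end{thm}
\begin{proof}
The last claim is again Proposition~\ref{propSize}. Let \eqref{eqStandard} be valid for $S$, with $\delta > 0$ and notch at most $\nu+1$. The $0/1$-point $a$ at which $\ell_1, \dotsc, \ell_n$ all vanish violates it, so $\phi(a) = 0$. By Proposition~\ref{propSubstitution}(ii), it suffices to verify \eqref{eqStandard} on each $Q_{\ell_j}$. There it coincides with
\begin{equation}
    \label{eqNotch}
    \delta\,(1 - \ell_j(x)) + \sum_{i \neq j} c_i \ell_i(x) \geqslant \delta - c_j,
\end{equation}
which is valid for $S$, being the sum of \eqref{eqStandard} and $(c_j + \delta)(1 - \ell_j(x)) \geqslant 0$. Any $\nu$ coefficients of \eqref{eqNotch} either include the $j$-th one, which is $\delta$, or sum to at least $\delta$ together with $c_j$. Thus \eqref{eqNotch} has notch at most $\nu$ and holds on $Q$.
\end{proof}

\section{Applications}
\label{secApplications}

\subsection{Iterating the procedure}
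Let $\phi^0(Q) := Q$ and $\phi^{k+1}(Q) := \phi(\phi^k(Q))$. We recover the hierarchy of~\cite{FHW}.

\begin{cor}
\label{corHierarchy}
Let $\phi$ be a reduced formula defining $S \neq \emptyset$, and let $Q$ be convex with $S \subseteq Q \subseteq [0,1]^n$. Then $\phi^k(Q)$ contains $S$ and satisfies all inequalities of notch at most $k$ valid for $S$. If $\phi$ is monotone, it also satisfies all monotone inequalities of pitch at most $k$ valid for $S$. Furthermore, $\phi^n(Q) = \conv(S)$.
\end{cor}
\begin{proof}
For $k = 0$ the inequalities in question are trivial. Proposition~\ref{propSubstitution}(i) and Theorems~\ref{thmPitch} and~\ref{thmNotch} take us from $k$ to $k+1$. Finally, if \eqref{eqStandard} holds at some point of $S$, then $\sum_i c_i \geqslant \delta$. So every valid inequality has notch at most $n$.
\end{proof}

\subsection{Covering problems}
Let $C_1, \dotsc, C_m \subseteq [n]$ be non-empty, and let $S$ be defined by $\psi := \bigwedge_{i=1}^m \bigvee_{j \in C_i} x_j$. As in~\cite{FHW}, the relaxation $\psi^k([0,1]^n)$ satisfies all valid monotone inequalities of pitch at most $k$, and has an extended formulation of size at most $2n(mn)^k$.

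Proposition~\ref{propSubstitution}(ii) also shows that no monotone formula $\phi$ for $S$ is weaker than $\psi$. Indeed, the $0/1$-point whose set of zero coordinates is $C_i$ is not in $S$, so $\phi(Q) \subseteq \bigvee_{j \in C_i} Q_{x_j}$. Intersecting over $i$ gives $\phi(Q) \subseteq \psi(Q)$.

\section{Concluding remarks}

The formula enters the proof of strength only through Proposition~\ref{propSubstitution}, where a single false input is all that matters. This explains why the computation that handles one covering constraint in~\cite{BZ18} is enough for formulas of any depth.

The proof of Proposition~\ref{propSize} uses only that $Q$ is bounded and that inequalities can be added and multiplied by nonnegative scalars. It therefore applies equally to linear matrix inequalities: a semidefinite formulation of $Q$ yields one of $\phi(Q)$ with one copy of each matrix inequality per leaf.

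\end{document}
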